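\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Homotopy classes of SLE$_4$ and extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chordal SLE curve in a domain with finitely many punctures defines a random homotopy class. We determine the rate at which the probability of a class $\alpha$ decays for SLE$_4$, the level line of the Gaussian free field. This probability is at most $\exp(-\pi\Ext(\alpha)/4)$, where $\Ext(\alpha)$ is the reduced extremal length of $\alpha$. The inequality has no error term and holds for any number of punctures in any position. We also prove the lower bound $\exp(-(\pi/\kappa+o(1))\Ext(\alpha))$ for SLE$_\kappa$ for every $\kappa\le4$, so that the constant $\pi/4$ is exact. The upper bound comes from a supermartingale built from the conformal restriction observable of the best simply connected subdomain in the class.
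\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $Z$ be a finite subset of the upper half-plane $\H$, and let $\gamma$ be a chordal SLE$_\kappa$ from $0$ to $\infty$ with $\kappa\le4$. The curve is simple and misses $Z$ \cite{RS}. It therefore has a homotopy class $[\gamma]$ in $\H\setminus Z$, the endpoints being fixed. By a \emph{class} we always mean a homotopy class that contains a simple path. With one puncture there are two classes, whose probabilities were computed by Schramm \cite{Sch}. With two or more there are infinitely many, and one can ask how unlikely a complicated class is.

This question has received most attention for $\kappa=4$, where the curve is a level line of the Gaussian free field \cite{SS}. The observables of Kenyon \cite{Ken} and Dub\'edat \cite{Dub} for double-dimer loops are series indexed by topological types, and their use depends on the decay of the coefficients. Dub\'edat obtained an exponential bound for CLE$_4$ in terms of crossing numbers. Basok and Chelkak \cite{BC} needed super-exponential decay, and Bai and Wan \cite{BW} proved it.

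The true decay is expected to be Gaussian in the crossing numbers, as in the work of Aizenman \cite{Aiz} and the Coulomb gas computation of Cardy \cite{Car} on spanning clusters in percolation. Li \cite{Li} recently proved a Gaussian bound, with an unspecified constant, for traversals by double-dimer loops in the Aztec diamond. As far as we know, the rate of decay for a prescribed class has not been identified, either for SLE$_4$ or for its loop version. We identify it here for the chordal curve.

The answer is best stated in the language of conformal restriction. Call a domain $\Omega\subset\H\setminus Z$ \emph{admissible} if it is simply connected and contains neighbourhoods of $0$ and $\infty$ in $\H$. All paths from $0$ to $\infty$ in $\Omega$ have the same class, which we call the class of $\Omega$. Let $\varphi_\Omega:\Omega\to\H$ be the conformal map with $\varphi_\Omega(0)=0$ and $\varphi_\Omega(z)\sim z$ at infinity. Lawler, Schramm and Werner \cite{LSW} showed that SLE$_{8/3}$ stays in $\Omega$ with probability $\varphi_\Omega'(0)^{5/8}$. For SLE$_4$, their martingale gives
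\begin{equation}\label{one-domain}
\P(\gamma\subset\Omega)\le\varphi_\Omega'(0)^{1/4}.
\end{equation}
We define the \emph{reduced extremal length} of a class $\alpha$ by
\[
\Ext(\alpha):=-\frac1\pi\log\,\sup\{\varphi_\Omega'(0):\ \Omega\text{ admissible of class }\alpha\}.
\]
It is the renormalized length of the shortest conformal strip of unit width that can be laid along $\alpha$.

\subsection{Discussion of the results}

A class is a union of infinitely many events $\{\gamma\subset\Omega\}$. Our first result says that the whole union still satisfies the bound \eqref{one-domain} of its best member.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\gamma$ be an SLE$_4$. For every finite set $Z\subset\H$ and every class $\alpha$,
\[
\P([\gamma]=\alpha)\ \le\ \sup_{\Omega\text{ of class }\alpha}\varphi_\Omega'(0)^{1/4}\ =\ \exp\Big(-\frac\pi4\,\Ext(\alpha)\Big).
\]
\end{theorem}

The second result shows that nothing is lost on the exponential scale. It holds in the whole simple range.

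\begin{theorem}[Lower bound]\label{thm:lower}
Fix $\kappa\in(0,4]$, a finite set $Z$ and $\eps>0$, and let $\gamma$ be an SLE$_\kappa$. For all but finitely many classes $\alpha$,
\[
\P([\gamma]=\alpha)\ \ge\ \exp\Big(-\Big(\frac\pi\kappa+\eps\Big)\Ext(\alpha)\Big).
\]
In particular, for $\kappa=4$ we have $\log\P([\gamma]=\alpha)\sim-\frac\pi4\Ext(\alpha)$ as $\Ext(\alpha)\to\infty$.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Take $Z=\{e^{i\theta}\}$, and let $\alpha$ have this point on its left. The best domain has $(\varphi'/\varphi)^2=(z+1)^2/(z^2(z^2-2z\cos\theta+1))$, which gives $\varphi'(0)=\sin^4(\theta/2)$. By Schramm's formula, Theorem~\ref{thm:upper} then reads $\theta/\pi\le\sin(\theta/2)$.
\item For $\kappa=8/3$, staying in the best domain has probability $e^{-5\pi\Ext/8}$, whereas the class has probability at least $e^{-(3/8+o(1))\pi\Ext}$. The curve does much better by letting its parallel strands share the available room.
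\item We expect $\pi/\kappa$ to be the exact constant for all $\kappa\le 4$, but we prove the matching upper bound only for $\kappa=4$. Proposition~\ref{prop:path} shows the term that vanishes at this value.
\end{itemize}

To compare with earlier estimates, fix finitely many disjoint smooth arcs with endpoints in $Z\cup(\R\setminus\{0\})$ that cut $\H\setminus Z$ into simply connected pieces. Let $|\alpha|$ be the minimal number of crossings of these arcs by a path of class $\alpha$.

\begin{corollary}[Tails]\label{cor}
Let $\gamma$ be an SLE$_4$ and let $Z$ have at least two points. Then $\E[e^{\lambda\Ext([\gamma])}]$ is finite for $\lambda<\pi/4$ and infinite for $\lambda>\pi/4$. Moreover $\P(|[\gamma]|\ge n)\le Ce^{-cn^2}$ for some $c,C>0$.
\end{corollary}

\subsection{Outline}

In \S\ref{sec:prel} we recall that the best domain is the strip domain of a quadratic differential, and we study its dependence on the data.

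In \S\ref{sec:upper} we re-optimize the domain at every instant of the Loewner flow. A supremum of martingales is a submartingale, so one might expect this to give an inequality in the wrong direction. The point is that the restriction observable of a fixed domain is a strict supermartingale, and that re-optimizing never gains more than this margin. We prove it by regarding extremal domains as harmonic maps to a tree, as in Wolf's approach to quadratic differentials \cite{Wolf}. The distance between two such maps is subharmonic, a general principle for nonpositively curved targets \cite{GS} that we check directly.

In \S\ref{sec:lower} we group the strands of the best domain into bundles of $k$, and let each bundle share a tube. The cost of a tube is computed strand by strand with SLE$_\kappa(\rho)$ martingales, following Werner \cite{Wer}. The exponents then add up as in the cascade relation of Lawler and Werner \cite{LW}.

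\section{Notations and preliminaries}\label{sec:prel}

\subsection{SLE}\label{sec:sle}

We write $\partial_tg_t(z)=2/(g_t(z)-W_t)$ for the Loewner equation, with $W=\sqrt\kappa B$ and $0<\kappa\le4$. Standard estimates on conformal maps (Koebe, Beurling, harmonic measure seen from infinity) can be found in \cite{GM,Law}. For $m\ge0$ put
\[
h_m:=\frac{m^2}\kappa+\frac{(4-\kappa)m}{2\kappa},\qquad h:=h_1,\qquad \mathbf c:=h(3\kappa-8)\le1.
\]
Then
\begin{equation}\label{cascade}
h_{m+m'+1}=h_m+h_{m'}+h+\tfrac2\kappa(m+m'+mm').
\end{equation}
We use the following five results.

\smallskip\noindent\emph{(A) Restriction} \cite[\S5 and Lemma 6.2]{LSW}. Let $A$ be a hull not met by $\gamma[0,t]$, and let $G_t:\H\setminus g_t(A)\to\H$ satisfy $G_t(z)=z+o(1)$ at infinity. Near $W_t$,
\begin{equation}\label{lsw}
\partial_tG_t(z)=\frac{2G_t'(W_t)^2}{G_t(z)-G_t(W_t)}-\frac{2G_t'(z)}{z-W_t},\qquad
(\partial_t\log G_t')(W_t)=\Big(\frac{G_t''^2}{2G_t'^2}-\frac{4G_t'''}{3G_t'}\Big)(W_t).
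\end{equation}
If $\gamma$ never meets $A$, then $G_t'(W_t)\to1$ along the exit times of large discs. This is stated in \cite{LSW} for one-sided hulls. The general case follows by a union bound, since $G'_t(W_t)$ is the probability that a Brownian excursion avoids $g_t(A)$.

\smallskip\noindent\emph{(B) Change of domain} \cite[\S5]{LSW}. Let $F:\H\to\H$ be univalent, extend analytically with real values near $0$, and fix $0$. For a curve $\eta$ with driving function $W$, let $F_t$ be the map $F$ read after uniformizing the complements of $\eta[0,t]$ and $F(\eta[0,t])$. Stop $\eta$ before it comes close to the part of the boundary where $F$ is not real. Then the law under which $F(\eta)$ is an SLE$_\kappa$ has density
\begin{equation}\label{density}
\Big(\frac{F_t'(W_t)}{F'(0)}\Big)^{h}\exp\Big(-\frac{\mathbf c}6\int_0^t\Sch F_s(W_s)\,ds\Big)
\end{equation}
with respect to the law under which $\eta$ is an SLE$_\kappa$. Here $\Sch$ is the Schwarzian derivative.

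\smallskip\noindent\emph{(C) Force points} \cite{Wer,SW}. Let $u_-<0<u_+$ and $a_\pm:=|g_t(u_\pm)-W_t|$. For $m_\pm\ge0$, the process
\begin{equation}\label{force}
(a_++a_-)^{2m_+m_-/\kappa}\prod_\pm a_\pm^{2m_\pm/\kappa}\,g_t'(u_\pm)^{h_{m_\pm}}
\end{equation}
is a local martingale. Weighting by it adds the drift $2m_-/a_--2m_+/a_+$ to $W$.

\smallskip\noindent\emph{(D) Support} \cite{TY}. For all $T,\eps>0$, the event $\{\sup_{t\le T}|\gamma(t)-2i\sqrt t|<\eps\}$ has positive probability.

\smallskip\noindent\emph{(E) Transience} \cite[Theorem 1.1]{FL}. Given $\gamma$ up to its hitting time of $\{|z|=\rho\}$, the probability that it returns to $\{|z|\le r\}$ is at most $C(r/\rho)^{8/\kappa-1}$.

\subsection{The extremal domain}

A \emph{state} is a triple $(w,Z,\alpha)$, where $w\in\R$ and $\alpha$ is a class from $w$ to $\infty$ in $\H\setminus Z$. When $(w,Z)$ moves continuously, $\alpha$ is carried along, so that the states form a covering space of the space of pairs $(w,Z)$. We often omit $\alpha$ from the notation. Admissible domains and the maps $\varphi_\Omega$ are defined as before, with $w$ in place of $0$ and $\varphi_\Omega(w)=0$. Set
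\[
S(w,Z,\alpha):=\sup_{\Omega\text{ of class }\alpha}\log\varphi_\Omega'(w)\le 0.
\]
Finding this supremum is the problem of the digon of least reduced modulus in a homotopy class, with both angles equal to $\pi$. Its solution is classical \cite{Em,Sol}; see also \cite[\S2.7]{Vas} and the summary in \cite{AV}.

\begin{theorem}[Extremal digon]\label{thm:digon}
The supremum is attained by a unique domain $\Omega$. If $\varphi=\varphi_\Omega$, then $Q:=(\varphi'/\varphi)^2$ extends to a rational function that is real on $\R$. Apart from the double pole at $w$, its poles are simple and lie in $Z\cup\overline Z$. The domain $\Omega$ is a union of complete horizontal trajectories of $Q\,dz^2$, and $\H\setminus\Omega$ is a finite union of critical trajectories and their endpoints.
\end{theorem}

Write $Q=(z-w)^{-2}+q$ and $N:=2+\int_\H|q|$. The function $q$ is $O(z^{-3})$ at infinity and has at most simple poles, all in $\{w\}\cup Z\cup\overline Z$.

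\begin{lemma}\label{lem:size}
The following holds uniformly for $(w,Z)$ in a compact set and for all $\alpha$.
\begin{itemize}
\item[(i)] $\Omega$ contains $\H\cap\{|z-w|<c/N\}$ and $\H\cap\{|z-w|>CN\}$. On these sets $\varphi'/\varphi'(w)$ and $\varphi'$, respectively, are within $1/100$ of $1$.
\item[(ii)] $-\pi S=N+O(\log N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $q$ lies in a finite-dimensional space, $|q|\le CN/|z-w|$ near $w$ and $|q|\le CN/|z|^3$ near infinity. So $(z-w)^2Q$ is close to $1$ in the two regions of (i), and integrating $\sqrt Q$ continues $\varphi$ to them with small distortion. The trajectories in these regions tend to $w$ or to $\infty$. They therefore meet $\Omega$, and so lie in it.

For (ii), compute $\int|Q|$ over $\H\cap\{c/N<|z-w|<CN\}$ in two ways. It equals $N+O(\log N)$ by the bounds on $q$. It is also the area of the image of this set under $\log\varphi$, which by (i) is $-\pi S+O(\log N)$.
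\end{proof}

\begin{lemma}\label{lem:cont}
The function $S$ is continuous. So are the map $\varphi^{-1}$, locally uniformly on $\H$, and the germs of $\varphi$ at $w$ and $\infty$, on locally uniform neighbourhoods.
\end{lemma}

\begin{proof}
The extremal domain is an increasing limit of admissible domains whose closures avoid $Z$. Each of these stays admissible for nearby states, so $S$ is lower semicontinuous.

Take a convergent sequence of states. Along it $S$ is bounded below, so $N$ is bounded by Lemma~\ref{lem:size}(ii). By (i) and Montel's theorem, the maps $\varphi^{-1}$ converge along a subsequence, locally uniformly in $\H$ and uniformly near $0$ and $\infty$. The limit is univalent and omits $Z$ by Hurwitz's theorem. Its image is admissible. It has the right class, because the images of the imaginary axis converge uniformly on the sphere. By lower semicontinuity it is extremal, and uniqueness concludes the proof.
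\end{proof}

\section{The upper bound}\label{sec:upper}

For a given state, let
\[
L(z):=\log\frac{\varphi(z)}{z-w},\qquad p:=2L'(w),\qquad\beta:=L''(w).
\]
The function $L$ is analytic near $w$ and real on $\R$. We have
\begin{equation}\label{pbeta}
\frac{\varphi''}{\varphi'}(w)=p,\qquad\frac{\varphi'''}{\varphi'}(w)=3\beta+\frac34p^2.
\end{equation}
By Lemma~\ref{lem:cont}, $p$ and $\beta$ are continuous functions of the state. All estimates in this section are uniform on compact sets of states.

\subsection{Comparison of two extremal domains}

Keep $Z$ fixed and let $\hat w>w$ be close to $w$. Hats denote the objects attached to $\hat w$. Put
\[
\theta(z):=\arg(z-\hat w)-\arg(z-w).
\]
This is the bounded harmonic function in $\H$ equal to $\pi$ on $(w,\hat w)$ and to $0$ on $\R\setminus[w,\hat w]$.

\begin{lemma}\label{lem:tree}
We have $|\arg\hat\varphi-\arg\varphi|\le\theta$ in a half-disc of fixed size around $w$.
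\end{lemma}

\begin{proof}
Let $\eta:=\hat\varphi^{-1}(i\R_+)$. By Lemma~\ref{lem:cont}, $\eta$ lies in $\Omega$ as well as in $\hat\Omega$. Its lifts cut the universal cover $X$ of $\H\setminus Z$ into components. Let $T$ be the dual tree, with one vertex for each component and one edge for each lift. We identify each edge with $[0,\pi]$, putting $0$ on the right of the lift.

Each lift of $\Omega$ contains exactly one lift of $\eta$. Define $f:X\to T$ by sending each lift of $\Omega$ to the corresponding edge by $\arg\varphi$, and every other point to the vertex of its component. At $\partial\Omega\cap\H$, the function $\arg\varphi$ tends to $0$ on the right of $\eta$ and to $\pi$ on its left. Hence $f$ is continuous. Define $\hat f$ in the same way from $\hat\Omega$. Both maps commute with deck transformations, so
\[
d:=\dist_T(f,\hat f)
\]
is a continuous function on $\H\setminus Z$. Both maps send a point to within distance $\pi$ of the vertex of its component, so $d\le2\pi$.

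\emph{The two sides of an arc of $\H\setminus\Omega$ belong to different lifts of $\Omega$.} Otherwise, some simple loop that is null-homotopic in $\H\setminus Z$ crosses this arc once and otherwise lies in $\Omega$. It bounds a disc without punctures. Adding the disc to $\Omega$ gives a strictly larger admissible domain of the same class. Since $\varphi_\Omega'(w)$ is monotone in $\Omega$, this contradicts Theorem~\ref{thm:digon}.

\emph{For each $o\in T$, the function $\dist_T(f,o)$ is subharmonic.} Near a point where $Q\ne0$, let $\zeta$ be a primitive of $\sqrt Q$. Then $f$ is the composition of $\Im\zeta$ with a unit-speed geodesic of $T$. This is clear in a lift of $\Omega$. On an arc of $\H\setminus\Omega$ it follows from the previous paragraph, since the two sides go to different edges. The distance to $o$ is convex along geodesics, so the claim holds where $Q\neq0$. The zeros of $Q$ are isolated, and they are removable by continuity. The same applies to $\hat f$.

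\emph{The function $d$ is subharmonic.} At a zero of $d$ the sub-mean inequality is trivial. At any other point, choose $o$ strictly between the values of $f$ and $\hat f$. Since $T$ is a tree, $d=\dist_T(f,o)+\dist_T(\hat f,o)$ nearby.

As $d$ is bounded, the punctures are removable. At a real point outside $[w,\hat w]$, the two maps tend to the same vertex, so $d\to0$. On $(w,\hat w)$ they tend to the two ends of one edge, so $d\to\pi$. The maximum principle gives $d\le\theta$ in $\H$. In a half-disc around $w$ contained in $\Omega\cap\hat\Omega$, both maps take values in the same edge, and $d=|\arg\hat\varphi-\arg\varphi|$.
\end{proof}

\begin{proposition}\label{prop:second}
As $\delta\to0$,
\[
S(w+\delta,Z)\le S(w,Z)+p\,\delta+\beta\,\delta^2+O(|\delta|^3).
\]
\end{proposition}

\begin{proof}
The domain $\Omega$ is admissible for $\hat w$, and $\hat\Omega$ is admissible for $w$. Hence
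\[
\log\frac{\varphi'(\hat w)}{\varphi'(w)}\le S(\hat w,Z)-S(w,Z)\le\log\frac{\hat\varphi'(\hat w)}{\hat\varphi'(w)}.
\]
With \eqref{pbeta} and Lemma~\ref{lem:cont}, this shows that $\partial_wS=p$.

By Lemma~\ref{lem:tree}, $\Im(\hat L-L)=\arg\hat\varphi-\arg\varphi-\theta\le0$ in a half-disc around $w$. This function vanishes on the diameter. Taking its normal derivative gives $\hat L'\le L'$ on the diameter. At the point $\hat w=w+\delta$, we obtain
\[
p(w+\delta)\le2L'(w+\delta)=p+2\beta\delta+O(\delta^2)\qquad(\delta>0).
\]
For $\delta<0$, exchanging the two states gives the reverse inequality. It remains to integrate in $\delta$.
\end{proof}

\subsection{The supermartingale}

Start from the state $(0,Z,\alpha)$ and carry it along the path $(W_t,Z_t)$, where $Z_t:=g_t(Z)$. Write $S_t,p_t,\beta_t$ for the resulting continuous adapted processes.

\begin{proposition}\label{prop:path}
For SLE$_\kappa$ with $\kappa\le4$, almost surely for all $t$,
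\[
S_t\le S_0+\int_0^tp_s\,dW_s-\frac12\int_0^tp_s^2\,ds+(\kappa-4)\int_0^t\beta_s\,ds.
\]
\end{proposition}

\begin{proof}
On a bounded time interval the state stays in a (random) compact set. Let $r<r'$ be two close times, and put $\Delta:=W_{r'}-W_r$. We first move the starting point. By Proposition~\ref{prop:second},
\[
S(W_{r'},Z_r)-S_r\le p_r\Delta+\beta_r\Delta^2+O(|\Delta|^3).
\]

Next we move the punctures. Let $A'$ be the hull whose complement is the extremal domain at time $r'$. For $s\in[r,r']$, let $A_s:=g_s\circ g_{r'}^{-1}(A')$, and let $G_s$ be the normalized uniformizing map of $\H\setminus A_s$. When $r'-r$ is small, these hulls stay at a distance bounded below from $W_s$ and $W_{r'}$. In particular $\H\setminus A_r$ is admissible, and of the right class, for $(W_{r'},Z_r)$. Therefore
\[
S_{r'}-S(W_{r'},Z_r)\le\log G_{r'}'(W_{r'})-\log G_r'(W_{r'})=\int_r^{r'}(\partial_s\log G_s')(W_{r'})\,ds.
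\]
By Lemma~\ref{lem:cont}, as $r'-r\to0$ the maps $G_s-G_s(W_s)$ are uniformly close near $W_r$ to the extremal map at time $r$. By \eqref{lsw} and \eqref{pbeta}, the integrand is
\[
\tfrac12p_r^2-\tfrac43\big(3\beta_r+\tfrac34p_r^2\big)+o(1)=-\tfrac12p_r^2-4\beta_r+o(1).
\]

Add the two inequalities and sum over a partition of $[0,t]$ whose mesh tends to $0$. In probability, $\sum p_r\Delta\to\int p\,dW$, $\sum\beta_r\Delta^2\to\kappa\int\beta\,ds$ and $\sum|\Delta|^3\to0$. This proves the inequality for fixed $t$, and it holds for all $t$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\kappa=4$ we have $W=2B$, and Proposition~\ref{prop:path} says that
\[
e^{S_t/4}\le e^{S_0/4}M_t,\qquad M_t:=\exp\Big(\frac12\int_0^tp_s\,dB_s-\frac18\int_0^tp_s^2\,ds\Big).
\]
The process $M$ is a positive local martingale. It converges to a limit with $\E[M_\infty]\le1$.

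Suppose that $[\gamma]=\alpha$. Join the punctures to $\R\setminus\{0\}$ by arcs that avoid $\gamma$, so as to form a hull $A$. Its complement is admissible of class $\alpha$, and the complement of $g_t(A)$ is admissible for the state at time $t$. Hence $S_t\ge\log G_t'(W_t)$, and (A) gives $\limsup_{t\to\infty}S_t=0$.

We conclude that $\mathbf 1_{[\gamma]=\alpha}\le e^{S_0/4}M_\infty$. Take expectations and recall that $S_0=-\pi\Ext(\alpha)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Fix $\kappa\le4$ and $Z$, and take $w=0$. Consider a sequence of classes with $\Ext=\Ext(\alpha)\to\infty$. We may pass to subsequences freely. By Lemma~\ref{lem:size}, $N\sim\pi^2\Ext$.

We fix once and for all a constant $D\ge1$ with the following property.
\begin{itemize}
\item[(R)] If two disjoint cross-cuts of $\H$ both join $\R_-$ to $\R_+$ and are at extremal distance at least $D$, then some half-annulus $\{r<|z|<4r\}$ lies between them.
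\end{itemize}
Such a $D$ exists by reflection, because a ring domain of large modulus that separates $0$ from $\infty$ contains a thick round annulus centred at $0$.

\subsection{Floors and tubes}

The coordinate $\xi=x+iy:=\pi^{-1}\log\varphi$ maps the extremal domain $\Omega$ onto $\R\times(0,1)$. A \emph{floor} is the part of $\Omega$ lying over an interval of values of $x$. A \emph{tube} of height $k$ and length $L$ is an open subset of $\H\setminus Z$ with a conformal chart onto $(0,L)\times(0,k)$, such that each $(0,L)\times(i-1,i)$ is a floor on which the chart is $\pm\xi+\text{const}$. Its two long sides are its \emph{walls}. A single floor is a tube of height $1$.

Choose $X_0<X_1$ such that $\{x\le X_0+10D\}$ and $\{x\ge X_1-10D\}$ lie in the two regions of Lemma~\ref{lem:size}(i). We can do this with the cross-sections $x=X_0$ and $x=X_1$ at distances of order $1/N$ and $N$ from the origin. Then $X_1-X_0=\Ext+O(\log\Ext)$.

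\begin{lemma}\label{lem:tubes}
Fix $k\ge2$ and $\eps>0$. Along a subsequence, $[X_0,X_1]$ can be divided into $O(\sqrt\Ext)$ intervals, each of length at least $c\sqrt\Ext$, with the following properties. The corresponding floors are alternately single floors and floors of disjoint tubes of height $k$. The first and last ones are single. The single floors have total length at most $\eps\Ext$.
\end{lemma}

\begin{proof}
Along a subsequence, $q/N$ converges to some $q_\infty$ with $\int_\H|q_\infty|=1$. Up to area $\eps/4$, we can cover $\H$ by finitely many disjoint closed sets that avoid $Z$ and the zeros of $q_\infty$, and that are horizontal rectangles in the coordinate $\int\sqrt{q_\infty}$. Near them, $Q/N\to q_\infty$ uniformly. So they contain slightly smaller rectangles for the coordinate $\pi^{-1}\int\sqrt Q$, with sides of order $\sqrt\Ext$ and total area at least $(1-\eps/2)\Ext$.

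The set $\H\setminus\Omega$ is a union of trajectories, and $\Omega$ is a strip of width $1$. Hence $\H\setminus\Omega$ cuts each rectangle along full horizontal lines at unit spacing. Remove a small fixed proportion of each rectangle at both ends, and group the remaining floors $k$ at a time. The rest of $[X_0,X_1]$ makes up the single floors. Each of them contains one of the removed margins, and so has length at least $c\sqrt\Ext$.
\end{proof}

\subsection{The strategy}\label{sec:strategy}

We ask $\gamma$ to run along these floors in order. The passage along one floor is a \emph{step}, and the piece of curve that it produces is a \emph{strand}. In the description of a step, $k$ stands for the height of the current tube, which may be $1$. Put
\[
\lambda_j:=(k+2-j)(k+5)D,\qquad 0\le j\le k.
\]

Suppose that the current strand is the $j$-th one in its tube. Rotate and translate the chart so that its floor is $(0,L)\times(0,1)$ and is run from left to right. The tube is then $(0,L)\times(a,a+k)$ for some $a$. Extend the chart along the strip into the previous and the next floor. The step starts at the time $\sigma$ when the curve first reaches the cross-section $x=0$ of this floor. Set
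\[
U:=\big((-2D,L+2D)\times(0,1)\big)\cup\big((\lambda_j,L-\lambda_j)\times(a,a+k)\big),
\]
\[
o:=(D,\tfrac12),\qquad o':=(L+D,\tfrac12).
\]
Let $V$ be the component of $U\setminus\gamma[0,\sigma]$ that contains $o$. So the strand may use the whole tube in the middle, but is confined to its own floor near the ends. These end zones are shorter for later strands.

A \emph{stretch} is a part $(x,x+D)\times(0,1)$ of the floor. It is \emph{crossed once} if, after reaching its far end, the curve does not come back to its near end. Let $y_0\in(0,1/4)$ be an absolute constant, to be fixed in \S\ref{sec:steer}. The step is \emph{good} if the curve stays in $V$ until the time $\tau$ at which it reaches $x=L$, and if
\begin{itemize}
\item[(a)] up to time $\tau$, every stretch in $[D,\lambda_j]\cup[L-\lambda_j,L]$ is crossed once;
\item[(b)] the height of $\gamma(\tau)$ is in $[y_0,1-y_0]$.
\end{itemize}
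We call the start good if the curve reaches $x=X_0$ inside $\Omega$, at a height in $[y_0,1-y_0]$, having crossed $(X_0-2D,X_0-D)$ once.

A step enters the adjacent floors by at most $2D$. Thus, as long as all steps are good, the $i$-th strand of a tube has two properties. It lies in its own floor for $x\le\lambda_i$ and for $x\ge L-\lambda_i$. And it crosses once every stretch in $[3D,\lambda_i]\cup[L-\lambda_i,L-3D]$. In particular $V$ is simply connected and contains $o'$.

The strands already drawn divide a tube into \emph{gaps}. Each side of a gap is a strand or a wall. For a gap $\Gamma$, let $\ell(\Gamma)$ be the modulus of the family of curves that join its two sides within $\{3D<x<L-3D\}$ and otherwise avoid the curve drawn so far. For an empty tube, $\ell\le L/k$. When $j$ strands of the tube have been drawn, we give $\Gamma$ the weight
\[
m(\Gamma):=\Big(1+\frac1k\Big)\,\#\{\text{floors of }\Gamma\text{ not yet run}\}+\sqrt{\kappa(k-j)}\;\#\{\text{walls of }\Gamma\}.
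\]
The second term will pay for the walls, which are not part of the boundary of $\H$. Define
\[
\Psi:=\prod_{\text{all gaps }\Gamma}\exp\big(-\pi h_{m(\Gamma)}\ell(\Gamma)\big),\qquad
Y_\sigma:=\frac{|g_\sigma(o)-W_\sigma|^2}{\Im g_\sigma(o)}.
\]
We define $Y_\tau$ in the same way with $o'$, which is the point $o$ of the next step.

\begin{proposition}[One step]\label{prop:step}
There is $c=c(\kappa,k)>0$ such that the following holds for all large $L$. If the start and all previous steps are good, then
\[
\E\big[\mathbf 1_{\mathrm{good}}\,(Y_\sigma/Y_\tau)^h\,\Psi_\tau\ \big|\ \gamma[0,\sigma]\big]\ge c\,\Psi_\sigma.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} from Proposition~\ref{prop:step}]
By (D), scaling and Lemma~\ref{lem:size}(i), the start is good with probability at least $c$. At the beginning of the first step and at the end of the last one, the curve is contained in a half-disc of radius at most half the modulus of the reference point. This point is close to the imaginary axis. So the first value of $Y$ is of order $1/N$ and the last one is of order $N$.

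After the last step all weights vanish, and $\Psi=1$. Iterating the proposition, we see that all steps are good with probability at least $e^{-O(\sqrt\Ext)}\Psi_{\rm initial}$.

Each good step is homotopic to the corresponding piece of the strip, since it stays in a simply connected set without punctures that contains this piece. Let $T$ be the hitting time of a circle $\{|z|=\rho\}$ that crosses the last floor near its end, with $\rho$ of order $N$. If all steps are good, then $\gamma[0,T]$ followed by a radial ray has class $\alpha$. This last event depends only on $\gamma[0,T]$. Given it, (E) shows that $[\gamma]=\alpha$ with probability at least $1/2$.

Finally, an empty tube of height $k$ has weight $k+1+2\sqrt{\kappa k}$, which is at most $6$ for $k=1$. The tubes of height $k\geq 2$ have total area $\sum kL\le\Ext+o(\Ext)$. Hence
\[
-\log\P([\gamma]=\alpha)\le\pi\Big(\frac{h_{k+1+2\sqrt{\kappa k}}}{k^2}+\eps h_6\Big)\Ext+o(\Ext).
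\]
The bracket tends to $1/\kappa$ as $k\to\infty$ and $\eps\to0$. Only finitely many classes have $\Ext(\alpha)$ below a given bound (see \S\ref{sec:cor}), so the theorem follows.
\end{proof}

The next three subsections prove Proposition~\ref{prop:step}. Constants may depend on $\kappa$ and $k$, but not on $L$ or on the past.

\subsection{The conformal geometry of a step}

Let $\psi:V\to\H$ be the conformal map that sends $\gamma(\sigma)$ to $0$ and $(L+2D,\frac12)$ to $\infty$, with $|\psi(o)|=1$. Put $R:=|\psi(o')|$. The lower boundary of $V$ goes to $\R_+$ and the upper one to $\R_-$, and we label the two sides $+$ and $-$ accordingly. Let $\Gamma$ be the gap that contains the current floor.

Consider the last arc of $\gamma[0,\sigma]$ from the line $x=-2D$ to the tip. Its two sides are mapped onto an interval $(u_-,u_+)$ around $0$.

\begin{lemma}\label{lem:geom}
There is a constant $C_1\ge1$ such that:
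\begin{itemize}
\item[(i)] $1/C_1\le|u_\pm|\le C_1$ and $\Im\psi(o')\ge R/C_1$;
\item[(ii)] $|\psi|\le C_1$ on $\overline V\cap\{x\le\lambda_j\}$, $|\psi|\ge R/C_1$ on $\overline V\cap\{x\ge L-\lambda_j\}$, and $|\psi|\le R/4$ on $\overline V\cap\{x\le L\}$;
\item[(iii)] $R\le Ce^{\pi\ell(\Gamma)}$, and $R\to\infty$ as $L\to\infty$, uniformly in the past.
\end{itemize}
\end{lemma}

\begin{proof}
We start with (ii). For $\lambda_j<t<\lambda_{j-1}$, let $s_t$ be the component of $V\cap\{x=t\}$ that passes through the current floor. It joins the two sides of $\Gamma$. Each side is a wall, or a strand that crosses $(\lambda_j,\lambda_j+D)$ once. So the parts of these sides that run from $s_{\lambda_j+D}$ to the right end of the tube stay in $\{x>\lambda_j\}$. Hence so does the part of $\overline V$ beyond $s_{\lambda_j+D}$.

The cross-cuts $s_{\lambda_j+D}$ and $s_{\lambda_j+(k+1)D}$ are at extremal distance at least $D$, since the tube has height $k$. By (R), on $\overline V\cap\{x\le\lambda_j\}$ the function $|\psi|$ is at most its value at the point $(\lambda_j+(k+2)D,\frac12)$. This point is joined to $o$ by a segment of bounded length at distance $1/2$ from $\partial V$. So it is at bounded hyperbolic distance from $o$, which gives the first bound. The second is symmetric. The third follows from (R) applied to the stretch $(L,L+D)$.

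The upper bound on $|u_\pm|$ follows from (ii). For the lower bound, recall that the tip is at distance at least $y_0$ from the sides of the floor, and that the curve has not entered $\{x>0\}$ in this floor. By (a) for the previous step, all of $\gamma[0,\sigma]$ within distance $y_0/2$ of the tip belongs to the last arc. With probability at least $c$, a Brownian motion from $o$ comes close to the tip from the right and then turns around it in a prescribed direction. It then hits the prescribed side of the last arc. So $(u_-,0)$ and $(0,u_+)$ both have harmonic measure at least $c$ from $\psi(o)$. This forces $|u_\pm|\ge c$. Similarly $\R_+$ and $\R_-$ both have harmonic measure at least $c$ from $\psi(o')$.

By (ii), the semicircles with radii between $C_1$ and $R/C_1$ correspond to curves counted by $\ell(\Gamma)$. Thus $\ell(\Gamma)\ge\pi^{-1}\log(R/C_1^2)$. Finally, the extremal distance in $V$ between the two end zones is at least $(L-2\lambda_j)/k$, so $R\to\infty$ by (R).
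\end{proof}

From now on $\eta$ is the image under $\psi$ of the curve after time $\sigma$. The symbols $g_t$, $W_t$, $a_\pm$ refer to $\eta$ and the points $u_\pm$, and $\tau$ also denotes the end of the step in the time scale of $\eta$. We write $\P^*$ for the law under which $\eta$ is an SLE$_\kappa$ in $\H$.

\subsection{Steering the curve}\label{sec:steer}

Let $\Gamma_\pm$ be the two gaps into which the new strand divides $\Gamma$. Let $m_\pm$ be their weights, computed with the wall weight $\sqrt{\kappa(k-j+1)}$ in force \emph{before} the step. Then
\begin{equation}\label{weights}
m(\Gamma)=m_++m_-+1+\tfrac1k.
\end{equation}
There are finitely many possible pairs $(m_+,m_-)$. Put $\eps_k:=1/(\kappa k^2)$.

\begin{lemma}\label{lem:steer}
There is an event $\mathcal G$ on which the step is good and $\eta[0,\tau]$ stays at distance at least $1/(2C_1)$ from $[-C_1,u_-]\cup[u_+,C_1]$ and at least $cR$ from $\{x\in\R:|x|\ge R/(2C_1)\}$. Moreover
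\[
\E^*\Big[\mathbf 1_{\mathcal G}\prod_\pm g_\tau'(u_\pm)^{h_{m_\pm}}\Big]\ge c\,R^{-\eps_k-\frac2\kappa(m_++m_-+m_+m_-)}.
\]
\end{lemma}

\begin{proof}
We first choose a constant $\delta$. Let $\Sigma:=a_++a_-$ and $\vartheta:=a_+/\Sigma$. Weight the law by \eqref{force}, and use the time $s$ given by $ds=dt/(a_+a_-)$. It\^o's formula gives $d\log\Sigma=2\,ds$ and
\[
d\vartheta=\big((2+2m_+)(1-\vartheta)-(2+2m_-)\vartheta\big)\,ds+\sqrt{\kappa\vartheta(1-\vartheta)}\,dB_s.
\]
Since $\kappa\le4$, this Jacobi diffusion never reaches $0$ or $1$. It is positive recurrent.

Start it in $J:=[1/5,4/5]$. It is in $J$ at any large time $s_0$ with probability at least some $c_0>0$ that does not depend on $s_0$. Choose $s_0$ with $c_0/2\ge e^{-\eps_ks_0}$. Then choose $\delta$ so that it leaves $[\delta,1-\delta]$ before $s_0$ with probability at most $c_0/2$. By the Markov property,
\begin{equation}\label{confine}
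\vartheta\text{ stays in }[\delta,1-\delta]\text{ up to time }s\text{ with probability at least }ce^{-\eps_ks}.
\end{equation}

Let $M$ be a large constant, and put $r_1:=MC_1$ and $r_2:=R/(MC_1)$. For $L$ large, $r_2>4r_1$. The event $\mathcal G$ consists of three phases.

\emph{Phase 1.} We require $|\eta(t)-2i\sqrt t|\le1/(8C_1)$ until $2\sqrt t=r_1$. This has probability at least $c$ by (D). At the end of this phase $g_t'(u_\pm)\ge c$. If $M$ is large, the Beurling estimate and comparison with the straight segment give $a_\pm\in[r_1/2,2r_1]$, so that $\vartheta\in J$.

Every point of $\{|z|\le2C_1\}\setminus\eta$ can be joined to $u_+$ or $u_-$ within $\{|z|\le3C_1\}\setminus\eta$. Comparing harmonic measures from infinity, its image under $g_t$ lies within distance $C_2C_1$ of $g_t(u_+)$ or $g_t(u_-)$, with $C_2$ absolute. We take $M$ so large that $C_2C_1<\delta r_1/4$.

\emph{Phase 2.} We require $\vartheta\in[\delta,1-\delta]$ until $\Sigma=r_2$. In this phase $a_\pm\ge\delta r_1$. By the Loewner equation, $|g_t(z)-g_t(u_\pm)|$ is decreasing whenever it is smaller than $a_\pm$. So the two small discs of Phase 1 are not hit, and $\eta$ does not return to $\{|z|\le2C_1\}$.

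At the end of this phase, \eqref{force} is comparable to $R^{\frac2\kappa(m_++m_-+m_+m_-)}\prod_\pm g_t'(u_\pm)^{h_{m_\pm}}$. The phase lasts for an $s$-time of at most $\log R$. By \eqref{confine} and Girsanov's theorem, the bound of the lemma holds at the end of Phase 2.

\emph{Phase 3.} Map down by $g_t-W_t$ at the end of Phase 2. We require the continuation to stay within distance $\delta r_2/4$ of $t\mapsto2i\sqrt t$ up to height $2R$. By (D) and scaling, this has conditional probability at least $c$. This part stays at distance at least $\delta r_2/2$ from the two small discs, and it has size at most $Cr_2$. So it changes $g'(u_\pm)$ by a bounded factor only.

The hull at the end of Phase 2 has radius at most $C_3r_2$, with $C_3$ absolute, and the map $g_t-W_t$ moves points by at most a constant times this radius. Thus in Phase 3 the curve $\eta$ is within $O(R/(MC_1))$ of the parametrized vertical segment. For $M$ large, we get two consequences. At radii above $R/(4C_1)$, the curve lies in the sector $|\Re z|\le\Im z$. And for $r\in[R/C_1,R]$, it does not return to radius $r$ after reaching radius $4r$. The same no-return property holds for $r\in[1/C_1,C_1]$, by Phase 1 and because $\eta$ later avoids $\{|z|\le2C_1\}$.

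By Lemma~\ref{lem:geom}(ii), $\tau$ occurs during Phase 3. Property (a) follows from the no-return properties and (R). From $\eta(\tau)$, each of $\R_\pm$ has harmonic measure at least $1/4$. So the endpoint of the step cannot be very close to either side of its floor, which gives (b) with an absolute $y_0$. The statements on distances follow from Phase 1 and from the sector condition.
\end{proof}

On $\mathcal G$ the new gaps satisfy
\begin{equation}\label{newgaps}
e^{-\pi\ell(\Gamma_\pm)}\ge c\,g_\tau'(u_\pm)/R.
\end{equation}
Indeed, every curve counted by $\ell(\Gamma_+)$ contains a subcurve in $V$ whose image joins $\eta[0,\tau]$ to $[u_+,R]$. Under $g_\tau$, these two sets become intervals of length at most $CR$. By Koebe's theorem, the distance between the intervals is at least $c\,g_\tau'(u_+)$. The modulus of the curves joining them is therefore at most $\pi^{-1}\log(R/g_\tau'(u_+))+C$. The other side is symmetric.

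\subsection{The change of domain}

Let $F:\H\to\H$ be $\psi^{-1}$ followed by the centred Loewner map of $\gamma[0,\sigma]$. The true conditional law of $\eta$ has density \eqref{density} with respect to $\P^*$. By Lemma~\ref{lem:geom}, $F$ is real on $\R\setminus I$, where $I$ is the union of
\[
[-C_1,u_-],\qquad[u_+,C_1],\qquad\{|x|\ge R/C_1\},
\]
and of the whole half-line beyond $u_\pm$ for each side of $\Gamma$ that is a wall.

\begin{lemma}\label{lem:density}
On $\mathcal G$, the density \eqref{density} at time $\tau$ is at least
\[
c\,\Big(\frac{Y_\tau}{R\,Y_\sigma}\Big)^{h}\prod_{\pm\,:\ \mathrm{wall}}\frac{g_\tau'(u_\pm)}R.
\]
\end{lemma}

\begin{proof}
Let $\rho:=\dist(W_t,g_t(I))\ge\min(a_+,a_-)$. The map $F_t$ extends univalently by reflection to the disc of radius $\rho$ around $W_t$. Put
\[
H(z):=-\frac{F_t'(W_t)}{F_t(z)-F_t(W_t)}=-\frac1{z-W_t}+\text{const}+\frac{\Sch F_t(W_t)}6(z-W_t)+\cdots.
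\]
Then $H$ maps $\H$ into itself, and $|H|\le4/\rho$ outside this disc by Koebe's theorem. So $\Im(H(z)+1/(z-W_t))$ is a bounded harmonic function. Its boundary values lie in $[0,4/\rho]$ and vanish off $g_t(I)$. Hence
\begin{equation}\label{herglotz}
\Im H(z)\ge\frac{\Im z}{|z-W_t|^2},\qquad
0\le\Sch F_t(W_t)\le\frac{24}\pi\Big(\frac1{a_+}+\frac1{a_-}\Big)\int_{g_t(I)}\frac{dx}{(x-W_t)^2}.
\end{equation}

\emph{The derivatives.} Koebe's theorem and Lemma~\ref{lem:geom}(i) give $Y_\sigma\ge|F(\psi(o))|\ge cF'(0)$. Let $z:=g_\tau(\psi(o'))$. The hull $\eta[0,\tau]$ has radius at most $R/4$, so $\Im z\ge cR$ and $|z-W_\tau|\le CR$. Also $\Im H(z)=F_\tau'(W_\tau)/Y_\tau$ at time $\tau$. The first inequality in \eqref{herglotz} thus gives $F_\tau'(W_\tau)\ge cY_\tau/R$.

\emph{The Schwarzian term.} For $u\in\{u_+,u_-\}$, set
\[
\Delta_u(x):=\frac{g_\tau(x)-g_\tau(u)}{x-u},\qquad\Delta_u(u):=g_\tau'(u),\qquad\Delta_u(\pm\infty):=1.
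\]
By the Loewner equation, $\log\Delta_u(x)=-2\int_0^\tau dt/((g_t(x)-W_t)(g_t(u)-W_t))$. So an interval $[x,x']$ of $I$ contributes at most
\[
\frac{12}\pi\sum_{u=u_\pm}\Big|\log\frac{\Delta_u(x)}{\Delta_u(x')}\Big|
\]
to $\int_0^\tau\Sch F_t(W_t)\,dt$. On $\mathcal G$, the distance bounds of Lemma~\ref{lem:steer} give the following.
\begin{itemize}
\item[-] For $x\in[u_+,C_1]$, we have $\Delta_{u_+}(x)\asymp g_\tau'(u_+)$ by Koebe's distortion theorem. We have $\Delta_{u_-}(x)\asymp R$, because the hull has diameter of order $R$. The same holds on the other side.
\item[-] For $|x|\ge R/C_1$, we have $\Delta_{u_\pm}(x)\asymp1$, because $g_\tau'\asymp1$ on $\{|x|\ge R/(2C_1)\}$.
\end{itemize}
Thus these intervals contribute $O(1)$. A half-line coming from a wall contributes at most $\frac{12}\pi\log(R/g_\tau'(u_\pm))+O(1)$. The lemma follows, since $\Sch F_t(W_t)\ge0$ and $\frac{\mathbf c}6\cdot\frac{12}\pi\le1$.
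\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
During the step, the square of the wall weight decreases by $\kappa$. So the new weights satisfy $h_{m(\Gamma_\pm)}\le h_{m_\pm}-1$ on a wall side, and $m(\Gamma_\pm)=m_\pm$ otherwise. The factors of $\Psi$ that come from the other gaps do not decrease. By Lemma~\ref{lem:geom}(iii) and \eqref{newgaps}, on $\mathcal G$ we have
\[
\frac{\Psi_\tau}{\Psi_\sigma}\prod_{\pm\,:\ \mathrm{wall}}\frac{g_\tau'(u_\pm)}R\ \ge\ c\,R^{h_{m(\Gamma)}}\prod_\pm\Big(\frac{g_\tau'(u_\pm)}R\Big)^{h_{m_\pm}}.
\]
Combine this with Lemmas~\ref{lem:density} and~\ref{lem:steer}, and then use \eqref{cascade}. The conditional expectation in the proposition is at least
\[
c\,\Psi_\sigma\,R^{\,h_{m(\Gamma)}-h_{m_++m_-+1}-\eps_k}.
\]
By \eqref{weights}, $h_{m(\Gamma)}-h_{m_++m_-+1}\ge1/(\kappa k^2)=\eps_k$. The exponent of $R$ is therefore nonnegative.
\end{proof}

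\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}

The poles of $q$ are simple, so the fixed arcs that define $|\alpha|$ have total length at most $C\sqrt N$ in the metric $|Q|^{1/2}|dz|$. This length bounds the average number of their crossings by the trajectories of $\Omega$, all of which have class $\alpha$. By Lemma~\ref{lem:size}(ii),
\[
|\alpha|^2\le C(1+\Ext(\alpha)).
\]
A simple class is determined by its intersection numbers with the edges of a fixed triangulation, and these are $O(1+|\alpha|)$. So the number of classes with $\Ext(\alpha)\le x$ grows at most polynomially in $x$.

Summing Theorem~\ref{thm:upper} over all classes gives $\E[e^{\lambda\Ext([\gamma])}]<\infty$ for $\lambda<\pi/4$. The Gaussian tail of $|[\gamma]|$ follows by Markov's inequality. When $Z$ has at least two points there are infinitely many classes. For $\lambda>\pi/4$, Theorem~\ref{thm:lower} shows that all but finitely many of them contribute at least $1$ to the expectation, which is therefore infinite. \qed

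\end{document}
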